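\documentclass[a4paper,12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{Unitary Discriminants of Finite Groups of Lie Type}
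\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the unitary discriminants of the non-real irreducible characters of
even degree for every series of finite groups of Lie type, in every rank and every
characteristic. Together with a short argument for the alternating groups, this
covers all but finitely many finite quasi-simple groups.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group and let $\Irr^o(G)$ be the set of its non-real
irreducible characters of even degree. For $\chi\in\Irr^o(G)$ put $L=\Q(\chi)$
and let $K$ be the real subfield of $L$. An $L$-representation affording $\chi$
preserves a Hermitian form, which is unique up to a factor in $K^\times$. As the
degree is even, the discriminant of the form depends only on $\chi$. This
\emph{unitary discriminant} tells which unitary group over $K$ contains the image
of $G$. We record it as a class $\Delta(\chi)$ in the Brauer group of $K$.

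Discriminants of characters were introduced by Nebe and Parker \cite{NP} in the
orthogonal case and by Nebe \cite{Ne} in the unitary case. Orthogonal
discriminants have been computed for several infinite series, among them
$\SL_2(q)$ \cite{BN}, $\SL_3(q)$ and $\SU_3(q)$ \cite{HN1}, and $\GL_r(q)$ with
$q$ odd \cite{Hoy2}; see also Hoyer's thesis \cite{Hoy}. For unitary
discriminants, Hoyer and Nebe \cite{HN} treat $\SL_3(q)$ and $\SU_3(q)$, and they
propose the general finite group of Lie type as a long term project.

The present paper carries out this project. We treat all groups $G=\bG^F$ with
$\bG$ simple and simply connected, apart from the five groups $G_2(2)$, $F_4(2)$,
${}^2B_2(2)$, ${}^2G_2(3)$ and ${}^2F_4(2)$. The theorems also apply to many other
reductive groups, such as $\GL_r(q)$ and $\GU_r(q)$. The formulas use the values
of $\chi$, its Harish-Chandra label $(\sigma,\varphi)$, and two determinants
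$\det(\varphi)$ and $\tau(\varphi)$ attached to the character $\varphi$ of an
Iwahori--Hecke algebra. These are computed in a module whose dimension does not
depend on $q$.

Section \ref{even} deals with characteristic $2$. Theorem \ref{maineven} shows that
the unitary discriminant is
\[
(-1)^{\chi(1)/2}\,\tau(\varphi)\ \text{ if $\sigma$ is generic},\qquad
(-1)^{\chi(1)/2}\ \text{ otherwise},
\]
with one further factor for the groups $\SU_{2r+1}(2)$. The main idea is to arrange
the degenerate Whittaker spaces of $\chi$ into an exact complex defined over $L$.
The discriminant is the torsion of this complex. The torsion is a real number, so
it can be computed over $\C$, and nothing is lost when the field of $\sigma$ is
larger than $L$.

Section \ref{odd} deals with odd characteristic. As in \cite{HN1,HN,Hoy} we split
off the fixed space of a Sylow $p$-subgroup. Outside the principal series, and for
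types other than symplectic, unitary and ${}^2G_2$, the unitary discriminant is
\[
\bigl((-1)^{(q-1)/2}q\bigr)^{\chi(1)/(q-1)} .
\]
In the principal series the descent to $L$ contributes a term of its own, which is
computed for all types in Proposition \ref{descent}. The results are Theorems
\ref{mainodd} and \ref{mainSp} and Proposition \ref{Ree}. The descent term also
corrects the formula of \cite{HN} for $\SL_3(q)$ (Remark \ref{correction}).
The last section adds the alternating groups.

\section{Methods}

\subsection{Hermitian forms}

Let $L=K(\sqrt\delta)$ be a quadratic extension of fields of characteristic $0$.
We write $(a,b)_K\in\Br(K)$ for the class of a quaternion algebra and put
$(L,b)_K=(\delta,b)_K$. A non-degenerate Hermitian $L$-space $V$ has a determinant
$\det V\in K^\times/N_{L/K}(L^\times)$. If $\dim V$ is even, we put
\[
\Delta(V)=\bigl(L,(-1)^{\dim V/2}\det V\bigr)_K .
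\]
Both invariants are multiplicative for orthogonal sums. Equalities between them
can be tested after an extension of $K$ of odd degree.

\begin{lemma}\label{trace}
Let $K_1/K$ be a finite Galois extension not containing $L$, and put $L_1=K_1L$.
For a Hermitian $L_1$-space $(Z,h)$ let $\Tr Z$ be the $L$-space $Z$ with the form
$\Tr_{L_1/L}\circ\, h$.
\begin{itemize}
\item[a)] $\det\Tr Z=D^{\dim Z}N_{K_1/K}(\det Z)$, where $D$ is the determinant of
the trace form of $K_1/K$. If $\dim Z$ is even, then
$\Delta(\Tr Z)=\cores_{K_1/K}\Delta(Z)$.
\item[b)] If $V\otimes L_1$ is the orthogonal sum of the spaces $\gamma Z$,
$\gamma\in\Gal(L_1/L)$, then $V\cong\Tr Z$.
\end{itemize}
\end{lemma}

\begin{proof}
For a), diagonalise $h$ and use $\cores(\delta,b)=(\delta,N_{K_1/K}b)$. In b) the
map $z\mapsto\sum_\gamma\gamma z$ is an isometry.
\end{proof}

\begin{lemma}\label{binary}
Let $\dim V=2$ and let $x,y$ be anticommuting skew-adjoint endomorphisms with
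$x^2,y^2\in K^\times$. Then $\Delta(V)=(x^2,y^2)_K$.
\end{lemma}

\begin{proof}
The identity and the skew-adjoint endomorphisms of trace $0$ span a quaternion
algebra over $K$, which is generated by $x$ and $y$. For the form
$\langle1,d\rangle$ it is also generated by the anticommuting matrices
$\mathrm{diag}(\sqrt\delta,-\sqrt\delta)$ and
$\left(\begin{smallmatrix}0&-d\\1&0\end{smallmatrix}\right)$. Their squares are
$\delta$ and $-d$.
\end{proof}

\subsection{Schur indices}

Now let $\chi\in\Irr^o(G)$ and $L=\Q(\chi)$. Inversion in $G$ induces a unitary
involution on the simple component of $LG$ belonging to $\chi$, and $\Delta(\chi)$
is the class of its discriminant algebra \cite[\S10]{KMRT}. This class is
compatible with extensions of $K$. It equals $\Delta(V)$ if $\chi$ is afforded by a
Hermitian $LG$-module $V$.

Schur indices can be removed as follows. For $H\le G$ and $\mu\in\Irr(H)$, the
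component $A_\mu$ of $L(\mu)H$ has a unitary involution, so its corestriction to
$K$ is trivial. Let $K'$ be the function field of the product of the Weil
restrictions to $K$ of the Severi--Brauer varieties of all $A_\mu$. Then $K$ is
algebraically closed in $K'$, and $K'L(\mu)$ splits $A_\mu$. The kernel of
$\Br(K)\to\Br(K')$ is generated by the corestrictions of the $A_\mu$ \cite{MT},
so it is trivial.

Identities in $\Br(K)$ may therefore be proved over $K'$. We do this and drop $K'$
from the notation. Thus $\chi$ is afforded by a Hermitian $LG$-module $V$, and
every $\mu$ is realised over $L(\mu)$.

\subsection{Unitary stable restrictions}

\begin{lemma}\label{stable}
Let $Z$ be a Hermitian $LH$-module whose irreducible constituents $\mu$ all have
even degree, and let $m_\mu$ be their multiplicities. Assume that the class
$\Delta$ of the $L(\mu)H$-module affording $\mu$ comes from a quaternion class
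$b_\mu\in\Br(K)$ that depends only on the Galois orbit of $\mu$ over $L$. Then
$\Delta(Z)=\prod_\mu b_\mu^{m_\mu}$.
\end{lemma}

\begin{proof}
Over $L(\mu)$ the $\mu$-component of $Z$ is an orthogonal sum of $m_\mu$
irreducible modules. Apply Lemma \ref{trace}. Restriction followed by
corestriction raises $b_\mu$ to the power $[L(\mu):L]$, the length of the orbit.
\end{proof}

With Lemma \ref{binary} this gives the $Q_8$-trick of \cite{Ne}: if the central
involution of $H\cong Q_8$ acts as $-1$, then $\Delta(Z)=(-1,-1)_K^{\dim Z/2}$.

\begin{lemma}\label{twogroups}
Let $H$ be a $2$-group and let $Z$ be a Hermitian $LH$-module without linear
constituents. Let $k$ be the number of constituents of degree $2$ and indicator
$-$, counted with multiplicity. Then
$\Delta(Z)=(L,-1)_K^{\dim Z/2}(-\delta,-1)_K^k$.
\end{lemma}

\begin{proof}
Let $\mu$ be a constituent. The group $H/\ker\mu$ has a normal four-group, or it is
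dihedral, semidihedral or quaternion. In the first three cases it contains an
involution $z$ that is conjugate to $-z$. The two eigenspaces of $z$ are then
isometric, so the determinant of $\mu$ is $1$. The last case occurs exactly when
$\mu$ has degree $2$ and indicator $-$, and Lemma \ref{binary} gives the class
$(-1,-1)$. Now apply Lemma \ref{stable}.
\end{proof}

\subsection{The torsion of a complex}\label{torsion}

Let $(C,\partial)$ be a bounded complex of Hermitian spaces, with
$\partial C_i\subseteq C_{i+1}$, such that $\partial\partial^*+\partial^*\partial$
is invertible. For positive definite spaces over $\C$ this just says that $C$ is
exact. Then $C_i=B_i\perp B_i'$, where $B_i$ and $B_i'$ are the images of
$\partial$ and $\partial^*$. Put
\[
t(C)=\prod_i\det(\partial^*\partial\mid B_i')^{(-1)^i}.
\]
Since $\det B_{i+1}=\det(\partial^*\partial\mid B_i')\det B_i'$, we have
\begin{equation}\label{tordet}
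\prod_i\det C_i=t(C)\quad\text{modulo norms.}
\end{equation}
Over $\C$, the number $t(C)$ is the squared absolute value of the Reidemeister
torsion for orthonormal bases, and it has the following standard properties
\cite{Mi}.
\begin{itemize}
\item It is multiplicative in short exact sequences of exact complexes, with the
induced metrics.
\item It is $1$ for an exact complex of free $\Z$-modules whose bases are declared
orthonormal.
\item Scaling the form on an orthogonal summand $Z$ of $C_i$ by $a>0$ multiplies it
by $a^{-(-1)^i\dim Z}$.
\end{itemize}

\section{Groups of Lie type, general results}

Let $\bG$ be a connected reductive group in characteristic $p$ with a Steinberg map
$F$, and put $G=\bG^F$. Unless Suzuki or Ree groups are mentioned, $F$ is the
Frobenius map of an $\F_q$-structure. Let $B=UT$ and $N$ form the usual split
$BN$-pair of $G$, with Weyl group $(W,S)$. For $J\subseteq S$ let $P_J=U_JM_J$ be
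the standard parabolic subgroup with its Levi decomposition.

\subsection{Two invariants of Hecke algebra characters}

Let $\mathcal H$ be the Iwahori--Hecke algebra of a Weyl group with set of simple
reflections $\Sigma$. Its relations include $(T_s-p_s)(T_s+1)=0$, where the $p_s>1$
are powers of $p$. Define $p_w$ multiplicatively along reduced words. For
$I\subseteq\Sigma$ put $\Pi_I=\sum_{w\in\langle I\rangle}p_w$.

An irreducible character $\varphi$ of $\mathcal H$ is afforded by a module $E$ over
$\Q(\varphi)\subseteq\Q(\sqrt p)$, see \cite[Chapter 9]{GP}. Up to a factor, $E$
has a unique scalar product for which all $T_s$ are self-adjoint. Put
\[
E_I=\{x\in E\mid T_sx=-x\text{ for all }s\in I\},\qquad d_I=\dim E_I .
\]
Place $E_I$ in degree $-|I|$. With the inclusions and the usual simplicial signs we
obtain a complex $E_\bullet$, a version of the Coxeter complex (compare \cite{Ma}).

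This complex is exact unless $\varphi$ is the index character $T_s\mapsto p_s$. To
see this, take the regular module instead of $E$. Then $E_I$ is spanned by the
Kazhdan--Lusztig elements $C_w$ with $sw<w$ for all $s\in I$. So only $w=1$
contributes to the homology, and the index character accounts for this contribution.

\begin{definition}
If $\varphi(1)$ is even, $\det(\varphi)$ denotes the Gram determinant of $E$ modulo
squares. If $\varphi$ is not the index character, put
\[
\tau(\varphi)=t(E_\bullet)\prod_{I\subseteq\Sigma}\Pi_I^{d_I}\in\Q(\varphi).
\]
\end{definition}

\begin{remark}\label{smalltau}
As in \eqref{tordet}, modulo squares of $\Q(\varphi)$ we have
\[
\tau(\varphi)=\prod_{I\subseteq\Sigma}\Pi_I^{d_I}\det E_I .
\]
So both invariants are read off from the Gram matrix of $E$; for the classical
types see \cite{JM,DJM}. The sign character gives $\prod_I\Pi_I$. A character of
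degree $2$ of a Hecke algebra with $\Sigma=\{s,t\}$ gives
$1+p_sp_t-\varphi(T_sT_t)$.
\end{remark}

\subsection{Harish-Chandra series}\label{HC}

Let $\chi$ have cuspidal support $(M_0,\sigma)$, where $P_0=U_0M_0$ is a standard
parabolic subgroup. Let $\mathfrak a$ be the subspace of the reflection
representation of $W$ fixed by the Weyl group of $M_0$. The root hyperplanes cut
$\mathfrak a$ into relatively open cones, called \emph{faces}. The faces $f$
correspond to the $F$-stable parabolic subgroups of $\bG$ that contain
$\mathbf M_0$; we write $P_f=U_fM_f$ for their groups of fixed points. The
\emph{chambers} are the faces with $M_f=M_0$. We write $f\le f'$ if $f$ lies in the
closure of $f'$. For a chamber $f$ let $V(f,\sigma)$ be the $\sigma$-component of
$V^{U_f}$, after extension of scalars.

We use the theory of Howlett and Lehrer \cite{HL} in the following form; see also
\cite[Chapter 10]{Ca} and \cite[\S3.2]{GM}.
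\begin{itemize}
\item[(H1)] Consider the hyperplanes of $\mathfrak a$ spanned by a face $f$ such
that $R_{M_0}^{M_f}\sigma$ has two constituents of different degrees. They are the
mirrors of a reflection group $W_\sigma$. Let $\D=\D_\sigma$ be the closed
$W_\sigma$-chamber containing the chamber of $P_0$, and let $\Sigma$ be the set of
reflections in its walls. The stabiliser of $\sigma$ in the relative Weyl group is
$W_\sigma\rtimes R_\sigma$, where $R_\sigma$ preserves $\D$. The endomorphism
algebra of $R_{M_0}^G\sigma$ is $\mathcal H_\sigma\rtimes R_\sigma$. Here
$\mathcal H_\sigma$ is a Hecke algebra of $(W_\sigma,\Sigma)$ whose parameters
$p_s>1$ are the ratios of the two degrees. There is no cocycle \cite{Ge}. The group
$R_\sigma$ is abelian \cite[\S3]{ST}, and it is trivial if the centre of $\bG$ is
connected \cite[Theorem 8.6]{Lu}.
\item[(H2)] For a chamber $f\subseteq\D$, the generator $T_s$ acts on $V(f,\sigma)$
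as a multiple of the standard intertwining operator of $s$. For chambers
$f,f'\subseteq\D$, the orthogonal projection $V(f,\sigma)\to V(f',\sigma)$ commutes
with all $T_s$. It is a similitude with multiplier $|U_f:U_f\cap U_{f'}|^{-1}$.
\end{itemize}
As $p_s\neq1$, only one multiple of the intertwining operator satisfies the
quadratic relation. Hence $T_s$ is self-adjoint, and its definition is compatible
with Galois automorphisms and with conjugation by $N$.

\subsection{Descent to the character field}

A \emph{label} of $\chi$ is a pair $y=(\sigma,\varphi)$, where $\sigma$ occurs in
$V^{U_0}$ and $\varphi\in\Irr(\mathcal H_\sigma)$ occurs in the $\sigma$-component.
Let $V_y$ be the corresponding isotypic component and let $Y$ be the set of labels.

Call $w\in N$ \emph{admissible} for $y$ if it normalises $\mathbf M_0$ and the
chamber of $w^{-1}P_0w$ lies in $\D_\sigma$. Put
\[
q_w=|U_0:U_0\cap wU_0w^{-1}|,\qquad A_w=q_w\,ewe,\qquad
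e=|U_0|^{-1}\sum_{u\in U_0}u .
\]
By (H2), $A_w$ is then a similitude with multiplier $q_w$ from $V_y$ onto a
component $V_{wy}$. By (H1) and Clifford theory every label is of the form $wy$.
In particular the field $L_1=L(\sigma,\varphi)$ and the dimension $m=\dim V_y$ do
not depend on $y$, and $\Gamma=\Gal(L_1/L)$ acts freely on $Y$. Let $K_1$ be the
real subfield of $L_1$.

\begin{proposition}\label{descent}
Assume that $\sigma(1)$ is odd. Let $Y'\subseteq Y$ be a union of $\nu$ orbits of
$\Gamma$ and fix $y=(\sigma,\varphi)\in Y'$. Let $Z\le V$ be the $L$-subspace with
$Z\otimes L_1=\bigoplus_{y'\in Y'}V_{y'}$, and assume that $\dim Z$ is even.
\begin{itemize}
\item[a)] If $\varphi(1)$ is even, then
$\det Z=N_{K_1/K}(\det(\varphi))^{\nu m/\varphi(1)}$.
\item[b)] If $\varphi(1)$ is odd and $\nu$ is even, then
$\det Z=(q_{w_1}\cdots q_{w_\nu})^{|\Gamma|}$, where the $w_i$ are admissible and
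the $w_iy$ represent the orbits in $Y'$.
\item[c)] If $\varphi(1)$ and $\nu$ are odd, then $\Gamma$ contains an involution
$\gamma$. Let $K_2$ be its fixed field in $K_1$. Choose $j\in L_1^\times$ with
$\gamma(j)=\bar\jmath=-j$ and an admissible $w$ with $wy=\gamma y$. Put
$\lambda=q_w^m$ and $c=\det(A_w^2\mid V_y)$. Then
\[
\Delta(Z)=\cores_{K_2/K}(j^2,\beta)_{K_2},\qquad
\beta=\begin{cases}c+\bar c-2\lambda&\text{if }c\ne\lambda,\\
\delta\lambda&\text{if }c=\lambda.\end{cases}
\]
If $M_0=T$ and $w^2\in T$, then $c=\lambda\,\sigma(w^2)^m$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose the $w_i$ as in b). Lemma \ref{trace} gives
\[
\det Z=\prod_{i=1}^{\nu}D^m\,N_{K_1/K}(q_{w_i}^m\det V_y).
\]
As an $\mathcal H_\sigma$-module, $V_y$ is an orthogonal sum of $m/\varphi(1)$
rescaled copies of $E$. This proves a).

Let $\varphi(1)$ be odd. Then $m=\sigma(1)\varphi(1)m_0$, where $m_0$ is the degree
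of an irreducible projective representation of the stabiliser of $\varphi$ in
$R_\sigma$. Taking determinants on $E$ shows that the order of its cocycle class
divides $\varphi(1)$. As $R_\sigma$ is abelian, $m_0$ is odd. So $m$ is odd, and b)
follows.

In c), the order of $\Gamma$ is even because $\dim Z=m\nu|\Gamma|$. Let $(Z_1,h)$ be
the line $\bigwedge^mV_y$. The formula above gives $\Delta(Z)=\Delta(\Tr Z_1)$. Let
$Z_2$ be the binary space obtained from $Z_1$ by taking the trace only to
$L_2=K_2L$. By Lemma \ref{trace}, $\Delta(Z)=\cores_{K_2/K}\Delta(Z_2)$.

The operator $A_w$ has rational coefficients, so it commutes with $\gamma$. Hence
$\gamma A_w$ induces a $\gamma$-semilinear map $u$ on $Z_1$ with
\[
u^2=c,\qquad h(ux,ux')=\lambda\,\gamma(h(x,x')).
\]
Thus $c\in L_2$ and $c\bar c=\lambda^2$. On $Z_2$ the map $u$ is linear, it has
adjoint $u^*=(\lambda/c)u$, and it anticommutes with the skew-adjoint map $j$. If
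$c\ne\lambda$, then $u-u^*$ is invertible and skew-adjoint with square
$(1-\lambda/c)^2c=c+\bar c-2\lambda$. If $c=\lambda$, then $\sqrt\delta\,u$ is
skew-adjoint with square $\delta\lambda$. Now Lemma \ref{binary} applies.

Finally, if $M_0=T$ and $w^2\in T$, then $A_w^2=A_w^*A_ww^2$, which acts on $V_y$
as $q_w\sigma(w^2)$.
\end{proof}

\section{The unitary discriminants for $q$ even}\label{even}

In this section $p=2$. We assume one of the following:
\begin{itemize}
\item $F$ is a Frobenius map, and $G$ has no component $B_r(2)$ or $C_r(2)$ with
$r\ge2$, $F_4(2)$ or $G_2(2)$;
\item $G$ is a Suzuki or Ree group other than ${}^2B_2(2)$ and ${}^2F_4(2)$.
\end{itemize}
Then the derived group $U'$ consists of the $F$-fixed points of the product of the
non-simple root subgroups \cite[Lemma 7]{How}. So $U/U'=\prod_{s\in S}X_s$ with
elementary abelian $2$-groups $X_s$. The excluded series $\Sp_{2r}(2)$ has only
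real characters \cite{Gow}.

Choose a regular embedding of $\bG$ into a group $\tilde\bG$ with connected centre.
The index $|\tilde G:G|$ is odd. An irreducible character is called \emph{generic}
if it occurs in a Gelfand--Graev character.

\begin{theorem}\label{maineven}
Let $\chi\in\Irr^o(G)$, and let $(\sigma,\varphi)$ be a label of a character
$\tilde\chi\in\Irr(\tilde G)$ above $\chi$. Put $\tau=\tau(\varphi)$ if $\sigma$ is
generic and $\tau=1$ otherwise. Then $\tau\in K$ and
\[
\Delta(\chi)=\bigl(L,(-1)^{\chi(1)/2}\tau\bigr)_K\;(-\delta,-1)_K^{\,k}.
\]
Here $k$ counts the constituents of $\chi|_U$ of degree $2$ and indicator $-$. It is
zero unless $G$ has a component of type ${}^2A_{2r}(2)$.
\end{theorem}

In terms of the Jordan decomposition \cite{Lu}, $\sigma$ is generic exactly when
the unipotent correspondent of $\tilde\chi$ lies in the principal series of the
centraliser of the semisimple label. Then $\mathcal H_\sigma$ is the Hecke algebra
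of this centraliser. So $\tau$ does not depend on the ambient group. For the
characters of degree $q(q^2\pm q+1)$ of $\SL_3(q)$ and $\SU_3(q)$, Remark
\ref{smalltau} gives the value $q+1$ found in \cite{HN}.

\subsection{The Whittaker complex}

Let $\psi$ be a regular linear character of the opposite Sylow subgroup $U^-$. Its
values are $\pm1$. For $J\subseteq S$ let $g_J\in\Q G$ be the idempotent of the
restriction of $\psi$ to $U^-\cap M_J$, and let $u_J$ be the idempotent of the
trivial character of $U_J$. These commute. Put $C_J=g_Ju_JV$.

For $J'\subseteq J$, multiplication by $u_{J'}$ maps $C_J$ to $C_{J'}$, and these
maps are transitive. With the simplicial signs we obtain a complex $C(V,\psi)$ of
Hermitian $L$-spaces, with $C_J$ in degree $-|J|$. It is the $\psi$-part of the
duality complex of Deligne and Lusztig \cite{DL}.

\begin{lemma}\label{linearpart}
$\det V^{U'}=\prod_\psi\prod_{J\subseteq S}\det C_J(V,\psi)$. The number of regular
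characters $\psi$ is odd.
\end{lemma}

\begin{proof}
The space $V^{U'}$ is the orthogonal sum of the eigenspaces of the linear
characters of $U$. A representative of the longest element of $\langle J\rangle$
maps $C_J$ isometrically onto the eigenspace of a character that is non-trivial on
$X_s$ exactly for $s\in J$. Each such character arises from
$\prod_{s\notin J}(|X_s|-1)$ choices of $\psi$. This number is odd, and for
$J=\emptyset$ it is the number of all $\psi$.
\end{proof}

\subsection{The torsion of the Whittaker complex}

In this subsection the centre of $\bG$ is connected, and $V$ is an irreducible
$\C G$-module with label $(\sigma,\varphi)$. We need the following facts
\cite[Chapter 8]{Ca}.
\begin{itemize}
\item The Gelfand--Graev character is multiplicity free, and its Harish-Chandra
restrictions are the Gelfand--Graev characters of the Levi subgroups. So a
Harish-Chandra series contains a generic character only if its cuspidal support is
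generic. It then contains exactly one, and with multiplicity one.
\item For a generic character with semisimple label $s$, the $p$-part of the degree
is the $p$-part of the order of the centraliser of $s$. The Alvis--Curtis dual has
degree prime to $p$.
\item Consequently a generic cuspidal character $\sigma$ has odd degree and equals
$\pm R_{\mathbf T'}^{\mathbf M_0}(\theta)$ with $\theta$ in general position.
\end{itemize}
If $\sigma$ is not generic, then $C(V,\psi)=0$.

\begin{proposition}\label{whittaker}
Let $F$ be a Frobenius map. If $\sigma$ is generic and $\varphi$ is not the index
character, then $C(V,\psi)$ is exact and
$t(C(V,\psi))\in\tau(\varphi)^{\pm1}(\Q^\times)^2$.
\end{proposition}

The proof takes three lemmas. A face $f$ has \emph{type} $J$ if $P_f$ is conjugate
to $P_J$, and we then identify $M_f$ with $M_J$ by an element of $N$. The
$M_J$-classes of cuspidal pairs that are $G$-conjugate to $(M_0,\sigma)$ correspond
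to the $W_\sigma$-orbits of faces of type $J$. So they correspond to the faces of
type $J$ in $\D$.

Let $\pi_f$ be the generic constituent of $R_{M_0}^{M_f}\sigma$, and let $C(f)$ be
the image under $g_J$ of the $\pi_f$-component of $V^{U_J}$. Then $C_J$ is the
orthogonal sum of the $C(f)$ with $f\subseteq\D$ of type $J$. The maps
$C_J\to C_{J'}$ have components
\[
j_{ff'}:C(f)\to C(f')\qquad(f\le f'\text{ in }\D).
\]
These are transitive, because the closure of a face contains at most one face of
each type.

For $I\subseteq\Sigma$ let $\D_I$ be the set of points of $\D$ that lie on exactly
the walls in $I$. Define $I(f)$ by $f\subseteq\D_{I(f)}$.

\begin{lemma}\label{multiplier}
Put $\rho(f)=\pi_f(1)\,|M_f|_2^2/|M_f|$. Then $j_{ff'}$ is a similitude onto its
image with multiplier $\rho(f')/\rho(f)$.
\end{lemma}

\begin{proof}
Let $J\supseteq J'$ be the types. Let $e'\in\C M_{J'}$ be the central idempotent of
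$\pi_{f'}$, and let $u$ be the idempotent of $U_{J'}\cap M_J$. The idempotent $g_J$
has rank one on $\pi_f$. So $j_{ff'}^*j_{ff'}$ is the scalar $\pi_f(g_Je'u)$. No
other irreducible representation of $M_J$ is non-zero on both $g_J$ and $e'u$.
Hence $\pi_f(1)\pi_f(g_Je'u)/|M_J|$ is the coefficient of the identity in $g_Je'u$.
Since $U^-\cap P_{J'}=U^-\cap M_{J'}$, this coefficient is
\[
\left(\frac{|M_{J'}|_2}{|M_J|_2}\right)^2\frac{\pi_{f'}(1)}{|M_{J'}|}.\qedhere
\]
\end{proof}

\begin{lemma}\label{identify}
There are isomorphisms $\iota_f:C(f)\to E_{I(f)}$ that turn all $j_{ff'}$ into
inclusions. Up to a common factor, $\iota_f$ is a similitude with multiplier
$\rho(f)^{-1}$. Moreover
\begin{equation}\label{rho}
\rho(f)=\mathrm{const}\cdot|M_f|_2\,\pi_f(1)_2\,/\,\Pi_{I(f)} .
\end{equation}
\end{lemma}

\begin{proof}
The endomorphism algebra of $R_{M_0}^{M_f}\sigma$ is generated by the $T_s$ with
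$s\in I(f)$, and $\pi_f$ corresponds to one of its linear characters. This is the
sign character. Indeed, by transitivity of Harish-Chandra restriction it suffices to
consider a face $f$ spanning a wall of $\D$. There the second constituent is dual to
$\pi_f$, so it has odd degree. Hence $\pi_f$ is the constituent of larger degree,
which belongs to the eigenvalue $-1$.

The degree formula for the sign character gives
$\pi_f(1)=|M_f:M_0|_{2'}\,\sigma(1)\,p_{w_I}/\Pi_I$, where $I=I(f)$ and $w_I$ is the
longest element of $\langle I\rangle$. So $\pi_f(1)_2=p_{w_I}$, and \eqref{rho}
follows.

For a chamber $f'\subseteq\D$ the space $C(f')$ is a copy of $E$. By the first
paragraph, the image of $j_{ff'}$ is its subspace $E_{I(f)}$. So the maps $j$
between interior faces of $\D$ are isomorphisms. The interior of $\D$ is convex,
and so the poset of interior faces is contractible. The maps $j$ therefore identify
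all interior $C(f)$ compatibly with $C(f_0)=E$, where $f_0$ is the chamber of $P_0$.

Let $f'$ and $f''$ be adjacent chambers of $\D$ with common facet $f$. The resulting
map $C(f')\to C(f'')$ is a multiple of the projection in (H2), because both are
induced by $M_0$-maps between two copies of $\sigma$ in the irreducible
representation $\pi_f$. Hence the identifications preserve the subspaces $E_I$.

For arbitrary $f\subseteq\D$ put $\iota_f=\iota_{f'}j_{ff'}$ with an interior face
$f'\ge f$. The union of these $f'$ is convex, so the choice does not matter. The
multipliers are given by Lemma \ref{multiplier}.
\end{proof}

We shall use twice that a non-empty, relatively open, convex union of faces consists
of an odd number of faces. This holds because its Euler characteristic with compact
support is $\pm1$.

\begin{lemma}\label{qpower}
If $\varphi$ is not the index character, then
$\prod_{f\subseteq\D}\bigl(|M_f|_2\,\pi_f(1)_2\bigr)^{d_{I(f)}}$ is a square.
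\end{lemma}

\begin{proof}
Write $\sigma=\pm R_{\mathbf T'}^{\mathbf M_0}(\theta)$ and view $\theta$ as a
character of the cocharacter lattice of $\mathbf T'$. It has odd order. Let $\Psi$
be the set of roots $\alpha$ of $(\bG,\mathbf T')$ with $\theta(\alpha^\vee)\neq1$.
The other roots form the root system of the centraliser of the semisimple label.
Modulo squares we therefore have $|M_f|_2\,\pi_f(1)_2=q^{a(f)}$, where $a(f)$ counts
the pairs $\pm\alpha$ in $\Psi$ that vanish on $f$. Thus
\[
a(f)=|\Psi|/2-\#\{\alpha\in\Psi\mid\alpha>0\text{ on }f\}.
\]
The sum $\sum_fd_{I(f)}\equiv\sum_Id_I$ is even, because $E_\bullet$ is exact.
Counting the faces in the convex sets $\D_I\cap\{\alpha>0\}$ now gives
\[
\sum_fa(f)\,d_{I(f)}\equiv\sum_{(\alpha,I)}d_I\pmod2 .
\]
The right hand sum runs over the pairs for which $\alpha\in\Psi$ takes a positive
value on $\D_I$.

As $\sigma$ is cuspidal and $\theta$ is in general position for $\mathbf M_0$, the
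group $W_\sigma$ is the stabiliser of $\theta$ in $N_G(\mathbf T')/\mathbf T'^F$.
Let $w_0$ be its longest element. Then
\[
(\alpha,I)\mapsto(-w_0\alpha,\;w_0Iw_0)
\]
is an involution on the set of pairs. It preserves $d_I$, since conjugation by
$T_{w_0}$ maps $T_s$ to $T_{w_0sw_0}$. It replaces $\theta(\alpha^\vee)$, a
non-trivial root of unity of odd order, by its inverse. So it has no fixed point,
and the sum is even.
\end{proof}

\begin{proof}[Proof of Proposition \ref{whittaker}]
By Lemma \ref{identify}, $C(V,\psi)$ is isomorphic to the subcomplex
$C'=\bigoplus_{f\subseteq\D}E_{I(f)}$ of the cellular cochain complex of $\D$ with
coefficients in $E$. Give each summand the metric of $E$.

The faces subdivide the cells $\D_I$. The dual of the subdivision map restricts to a
chain map $C'\to E_\bullet$, after a shift of degrees. Filter its mapping cone by
$|I|$. Each graded piece is a sum of spaces $E_I$ tensored with exact complexes of
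free $\Z$-modules, since subdivision does not change the compactly supported
cohomology of $\D_I$. So the cone is exact and has torsion $1$. Hence $C'$ is exact
and $t(C')=t(E_\bullet)^{\pm1}$.

Returning to the metrics of the $C(f)$ multiplies the torsion by
$\prod_f\rho(f)^{\pm d_{I(f)}}$. Common factors cancel, as the Euler characteristic
is $0$. Each $\D_I$ contains an odd number of faces. So \eqref{rho} and Lemma
\ref{qpower} show that this product is $\prod_I\Pi_I^{d_I}$ times a rational square.
\end{proof}

\subsection{Proof of Theorem \ref{maineven}}

Lemma \ref{twogroups} applies to the orthogonal complement of $V^{U'}$. So the
formula follows once we show $\det V^{U'}=\tau$.

Let $\tilde V$ afford $\tilde\chi$. Over $\C$, its restriction to $G$ is a sum of an
odd number $a$ of $\tilde T$-conjugates of $V$. So $C(\tilde V,\psi)$ is an
orthogonal sum of $a$ complexes $C(V,\psi^t)$ with $t\in\tilde T$. If $\sigma$ is
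not generic, all these complexes vanish and $V^{U'}=0$.

Let $\sigma$ be generic. Then $G$ is not a Suzuki or Ree group. Indeed, for those
groups $-1$ lies in the Weyl group of $\mathbf T'$ and inverts $\theta$. So $-w_0$
is admissible and maps $(\sigma,\varphi)$ to $(\bar\sigma,\varphi)$, a label of
$\bar\chi$. This would make $\chi$ real.

Also $\varphi$ is not the index character, since otherwise
$\tilde\chi(1)=|\tilde G:P_0|\,\sigma(1)/\Pi_\Sigma$ would be odd. By Proposition
\ref{whittaker} all complexes $C(V,\psi)$ are exact over $\C$. The operators
$\partial$ and $\partial^*$ are matrices over $\Q G$, so the characteristic
polynomials of $\partial^*\partial$ and $\partial\partial^*+\partial^*\partial$
depend only on $\chi$. Hence $t(C(V,\psi))$ lies in $K$ and can be computed over
$\C$.

By Lemma \ref{linearpart} and \eqref{tordet}, $\det V^{U'}$ is represented by
$x=\prod_\psi t(C(V,\psi))$. If $b$ is the odd number of regular characters, then
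\[
x^a=\prod_\psi t(C(\tilde V,\psi))\in\tau^{\pm b}(\Q^\times)^2 .
\]
Thus $\tau^b\in K$. Since $\tau\in K(\sqrt2)$, a real field, and $b$ is odd, we get
$\tau\in K$. Therefore $x\in\tau(K^\times)^2$.

It remains to prove the claim on $k$. The group $U$ is generated by its simple root
subgroups, and involutions map into the centre of any quaternion quotient. In each
component of $G$ all simple root subgroups but at most one are elementary abelian.
The remaining one is a Sylow $2$-subgroup of some $\SU_3(q')$ or of a Suzuki group.
Its non-linear characters have degree $q'$ in the first case and are non-real in
the second. So a quaternion quotient requires $q'=2$. \qed

\section{The unitary discriminants for $q$ odd}\label{odd}

\subsection{The strategy for $q$ odd}

Put $q^*=(-1)^{(q-1)/2}q$. Choose a chain
$1=U_{(0)}<U_{(1)}<\dots<U$ of normal subgroups of $B$ in which each step adds one
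$F$-orbit of positive roots. If $\alpha$ lies in the $i$-th orbit, then
$X=U_{(i)}/U_{(i-1)}$ is the additive group of an extension field of $\F_q$, and
$T$ acts on it through $\alpha$.

We call the orthogonal complement of $V^{U_{(i)}}$ in $V^{U_{(i-1)}}$ the
\emph{layer} of $\alpha$. It is a module for $X\rtimes T$ without $X$-fixed vectors.
The space $V$ is the orthogonal sum of $V^U$ and the layers. Proposition
\ref{descent} treats $V^U$. For the layers we consider the condition
\begin{itemize}
\item[$(*)$] there is a cocharacter $\eta$ of $\mathbf T$, defined over $\F_q$, with
$\langle\alpha,\eta\rangle=1$.
\end{itemize}

\begin{lemma}\label{layer}
If $\alpha$ satisfies $(*)$ and $Z$ is its layer, then $q-1$ divides $\dim Z$ and
$\Delta(Z)=(L,q^*)_K^{\dim Z/(q-1)}$.
\end{lemma}

\begin{proof}
The group $\eta(\F_q^\times)$ acts on $X$ by scalars. So every constituent of the
restriction of $Z$ to $X\rtimes\eta(\F_q^\times)$ is the non-linear character of a
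quotient $\F_q\rtimes\F_q^\times$. This character is afforded by the root lattice
$A_{q-1}$, which has determinant $q$. Apply Lemma \ref{stable}.
\end{proof}

\begin{remark}\label{star}
Condition $(*)$ holds for all roots of a split group with connected centre. It also
holds for all roots if $\bG$ is simple and simply connected and $G$ is neither
$\Sp_{2r}(q)$, $r\ge1$, nor $\SU_r(q)$. In this case every root is $W$-conjugate to
a simple root $\alpha$, and the sum over the $F$-orbit of $\alpha^\vee$ has pairing
$2$ with $\alpha$. The Dynkin diagram shows that some other orbit sum of simple
coroots has odd pairing with $\alpha$.
\end{remark}

\subsection{The groups of non-symplectic type}

For $G=\SU_r(q)$ or $\GU_r(q)$, $r\ge3$, we need some notation. Take the
antidiagonal Hermitian form and put $i'=r+1-i$. For $1\le i\le r/2$ let $X_i$ be the
group of transvections with entry in position $(i,i')$. Let $Q_i\le U$ consist of
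the matrices whose central block, in rows and columns $i,\dots,i'$, is the identity.

For $x\in\F_{q^2}^\times$ let $t_i(x)$ be the diagonal matrix with entries
$x,x^{-q}$ in positions $i,i'$ and with the following further entries. For odd $r$
the middle entry is $x^{q-1}$. For even $r$ there are entries $x^{-1},x^q$ in
positions $l,l'$, for one fixed $l\le r/2$ different from $i$. All other diagonal
entries are $1$. Then
\[
H_i=X_i\rtimes t_i(\F_{q^2}^\times)\cong\F_q\rtimes\F_{q^2}^\times,
\]
where $\F_{q^2}^\times$ acts through the norm. This is the group $A_0$ of \cite{HN}.
Its non-linear characters $\mu_u$, $u\in\Z/(q+1)$, have degree $q-1$, and $\mu_u$
lies over the $u$-th power of a faithful character of the centre. Let $m_u$ be the
sum over $i$ of the multiplicities of $\mu_u$ in the $H_i$-modules $V^{Q_i}$. Put
\[
a=\sum_{u\text{ odd}}m_u,\qquad
b=\begin{cases}0&\text{if }q\equiv1\pmod4,\\
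m_{(q+1)/2}&\text{if }q\equiv3\pmod4.\end{cases}
\]
For groups in which every root satisfies $(*)$ put $a=b=0$.

\begin{theorem}\label{mainodd}
Let $q$ be odd. Assume that every root satisfies $(*)$, or that $G$ is $\SU_r(q)$ or
$\GU_r(q)$ with $r\ge3$. Let $\chi\in\Irr^o(G)$. Then $n_0=\dim V^U$ is even and
\[
\Delta(\chi)=(L,q^*)_K^{(\chi(1)-n_0)/(q-1)}\;(L,q)_K^a\;(-\delta,-q)_K^b\;\Delta(V^U).
\]
The last factor is trivial if $\chi$ is not in the principal series. Otherwise it is
given by Proposition \ref{descent} with $M_0=T$ and $Y'=Y$.
\end{theorem}

\begin{proof}
Under $(*)$ this follows from Lemma \ref{layer}. For the unitary groups, choose the
chain so that it passes through all $Q_i$ and $Q_iX_i$. The cocharacters with
entries $x,x^{-1}$ in positions $l,l'$ show that $(*)$ holds for all roots except
those of the $X_i$. The layers of the $X_i$ together contain $\mu_u$ with
multiplicity $m_u$.

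By \cite[Theorem 6.2 and Proposition 2.16]{HN}, the character $\mu_u$ has
discriminant $q^*q^u$ if $u\ne(q+1)/2$. The character $\mu_{(q+1)/2}$ has class
$\Delta=[\mathcal Q_p]^{(q-1)/2}$, where $\mathcal Q_p$ is the rational quaternion
algebra ramified at $p$ and $\infty$. For $q\equiv1\pmod4$ this class is trivial,
in accordance with the formula for odd $u$. For $q\equiv3\pmod4$ the index
$(q+1)/2$ is even, and the class is $(-1,-q)_K=(L,q^*)_K(-\delta,-q)_K$. Now Lemma
\ref{stable} gives the result.
\end{proof}

\begin{remark}\label{correction}
The factor $\Delta(V^U)$ already matters for $\SL_3(q)$. Let $q=31$ and let
$\vartheta$ be a character of $\F_q^\times$ of order $15$. Let $\chi$ be induced from
the character $(\vartheta,\vartheta^4,1)$ of $B$. Then $L=\Q(\sqrt5,\sqrt{-3})$ and
$L_1=\Q(\zeta_{15})$. We are in case c) of Proposition \ref{descent}, with $m=1$,
$\nu=3$, $c=\lambda=31$ and $j=\zeta_5-\zeta_5^{-1}$. Hence
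\[
\Delta(\chi)=(-3,-31)_K\,(j^2,-93)_K .
\]
This class ramifies at $\sqrt5$, since $j^2$ is a uniformiser there and $-93$ is not
a square modulo $5$. So the discriminant is not $\pm1$, contrary to
\cite[Theorem 3.4]{HN}. The restriction to $D_8$ in the proof of
\cite[Theorem 3.1]{HN} needs $-1\in\GL_2(q)$ to act non-trivially. The results of
\cite{HN} used above are independent of these two theorems.
\end{remark}

\subsection{The symplectic groups}

Let $G=\Sp_{2r}(q)$, $r\ge1$. By \cite[Theorem C]{ST}, the field of an irreducible
character of $G$ is the field of its Lusztig series, which is real, possibly
extended by $\sqrt{q^*}$. So non-real characters occur only for $q\equiv3\pmod4$,
and then $\sqrt{-p}\in L$.

Let $P=U_PM$ be the standard parabolic subgroup with
$M=(\F_q^\times)^{r-1}\times\SL_2(q)$, and let $z$ be the involution of the factor
$\SL_2(q)$. Let $\xi,\bar\xi$ be the cuspidal characters of $\SL_2(q)$ of odd degree
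$(q-1)/2$. Define a subspace $Z\le V$ as follows.
\begin{itemize}
\item If $r$ is even, $Z=V^U$.
\item If $r$ is odd and $V^{U_P}$ contains $\xi$ or $\bar\xi$, then $Z=V^{U_P}$. In
this case $M_0=M$ and $\sigma(1)=(q-1)/2$.
\item Otherwise $Z$ is the fixed space of $z$ on $V^U$.
\end{itemize}
In each case $Z$ is zero or a space as in Proposition \ref{descent}. Put $n_1=0$ for
even $r$. For odd $r$ let $n_1$ be the dimension of the $(-1)$-eigenspace of $z$ on
$V^{U_P}$.

\begin{theorem}\label{mainSp}
For $\chi\in\Irr^o(\Sp_{2r}(q))$ with $q$ odd, the numbers $n_0=\dim Z$ and $n_1$
are even, and
\[
\Delta(\chi)=(L,-1)_K^{(\chi(1)-n_0-n_1)/2}\;(-1,-1)_K^{n_1/2}\;\Delta(Z).
\]
\end{theorem}

\begin{proof}
The degree of $L(\zeta_p)$ over $L$ divides the odd number $(p-1)/2$, so we may
extend scalars to $L(\zeta_p)$. Write $V_1\sim V_2$ if the two spaces have the same
determinant and their dimensions have the same parity. Then $V_1\perp V_1\sim0$.

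Decompose $V$ into eigenspaces for the unipotent radical of the Siegel parabolic
subgroup. Its characters correspond to symmetric $r\times r$ matrices, and the
eigenspaces in one $\GL_r(q)$-orbit are isometric. An orbit of rank $i\ge2$ has
length divisible by the index of an orthogonal group in $\GL_i(q)$, and this index is
even. The two orbits of rank $1$ have length $(q^r-1)/2\equiv r\pmod2$. They are
represented by characters $\psi$ and $\bar\psi$ supported on the root subgroup
$X=U\cap M$.

The eigenspaces of $1$, $\psi$ and $\bar\psi$ are modules for
$(U\cap\GL_r(q))\rtimes\{\pm1\}^r$. Decompose each of them into its fixed space under
$U\cap\GL_r(q)$ and layers. Every root subgroup of $\GL_r(q)$ is inverted by an
element of $\{\pm1\}^r$. This element pairs off the eigenspaces of the root subgroup
on the layer, so each layer is $\sim0$.

For even $r$ we conclude that $V\sim V^U$, as claimed. For odd $r$, the space $V$ is
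equivalent to the sum of the eigenspaces of $1$, $\psi$ and $\bar\psi$ for $X$ on
$V^{U_P}$. The two $T$-orbits of non-trivial characters of $X$ have odd length
$(q-1)/2$. Therefore
\[
V\sim V^{U_P}=V^+\perp V^-,
\]
where $V^\pm$ are the eigenspaces of $z$. The $Q_8$-trick for $Q_8\le\SL_2(q)$ gives
$\Delta(V^-)=(-1,-1)_K^{n_1/2}$.

Apart from $\xi$ and $\bar\xi$, the irreducible characters $\pi$ of
$\mathrm{PSL}_2(q)$ are real and have Schur index $1$ \cite{Ja}. In a module
affording such a $\pi$, complex conjugation shows that inverse characters of $X$ have
isometric eigenspaces. This remains true after tensoring with a multiplicity space
and taking traces. So the real constituents of $V^+$ may be replaced by their
$X$-fixed vectors. Hence $V^+\sim Z$.
\end{proof}

\subsection{The Ree groups ${}^2G_2(q)$}

\begin{proposition}\label{Ree}
Let $G={}^2G_2(q)$ with $q=3^{2i+1}\ge27$. Then $\Delta(\chi)=1$ for all
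$\chi\in\Irr^o(G)$.
\end{proposition}

\begin{proof}
By Ward's table \cite{Wa}, $\chi(1)=3^i(q^2-1)$ and $L=\Q(\sqrt{-3})$. We check the
local invariants of $\Delta(\chi)\in\Br(\Q)$. The one at $\infty$ is trivial, as
$4\mid\chi(1)$.

Over $L$, the class $\Delta(\chi)$ is the $\chi(1)/2$-th power of the Brauer class of
$\chi$ \cite[\S10]{KMRT}. The order of the latter divides $6$ by \cite{BS}, and $6$
divides $\chi(1)/2$. This settles the primes that split in $L$.

All prime divisors of $q^2-q+1$ split in $L$. So $\chi$ has defect zero for every
inert prime $\ell$. An invariant $\ell$-adic lattice is then unique up to scaling,
so a multiple of the form is unimodular. Its discriminant is a unit and hence a norm.
The invariant at the remaining prime $3$ is trivial by reciprocity.
\end{proof}

\section{The quasi-simple groups}

The only other infinite series of quasi-simple groups are the alternating groups
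$\mathfrak A_r$ and their double covers. For a faithful
$\chi\in\Irr^o(2.\mathfrak A_r)$, the $Q_8$-trick of \cite{Ne} applied to
$Q_8\le2.\mathfrak A_4$ gives $\Delta(\chi)=(-1,-1)_K^{\chi(1)/2}$.

\begin{proposition}\label{alternating}
Let $\chi\in\Irr^o(\mathfrak A_r)$ occur in the rational Specht module $S^\lambda$,
with invariant form $\langle\,,\rangle$ and Young's seminormal basis $(v_t)$. Then
\[
\Delta(\chi)=\Bigl(L,\;(-1)^{\chi(1)/2}\prod_t\langle v_t,v_t\rangle\Bigr)_\Q ,
\]
where $t$ runs over the standard tableaux with $2$ in the first row.
\end{proposition}

\begin{proof}
The endomorphism ring of the $\Q\mathfrak A_r$-module $S^\lambda$ is the imaginary
quadratic field $L$. As an $L$-space, $S^\lambda$ affords $\chi$ and has an invariant
Hermitian form $h$ with $h(v,v)=\langle v,v\rangle$. The transposition $(1,2)$ acts
antilinearly and preserves $\langle\,,\rangle$. So $h$ is obtained from its fixed
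space by extension of scalars. The given $v_t$ form an orthogonal basis of this space.
\end{proof}

\begin{corollary}
Let $G$ be a finite quasi-simple group. Assume that $G/Z(G)$ is not sporadic,
$F_4(2)$ or the Tits group, and that $G$ is not one of the finitely many exceptional
covers. Then $\Delta(\chi)$ is given for all $\chi\in\Irr^o(G)$ by the following
table.
\begin{center}
\begin{tabular}{ll}
\toprule
$G$ is a quotient of & $\Delta(\chi)$\\
\midrule
$\Sp_{2r}(2)$, or $\Sp_{2r}(q)$ with $q\equiv1\pmod4$ & $\Irr^o(G)=\emptyset$\\
$\Sp_{2r}(q)$ with $q\equiv3\pmod4$ & Theorem \ref{mainSp}\\
${}^2G_2(q)$ & Proposition \ref{Ree}\\
any other simply connected $\bG^F$, $p=2$ & Theorem \ref{maineven}\\
any other simply connected $\bG^F$, $p$ odd & Theorem \ref{mainodd}\\
$2.\mathfrak A_r$ & Proposition \ref{alternating}, $Q_8$-trick\\
\bottomrule
\end{tabular}
\end{center}
\end{corollary}

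\end{document}
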